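\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Tilt}{\mathsf{Tilt}}
\newcommand{\sVec}{\mathsf{sVec}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\underline{\mathrm{End}}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
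\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mZ}{\mathbb{Z}}

\begin{document}
\title{Lie algebras with a representation of bounded length in the Verlinde category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an object of length $\ell$ in the Verlinde category $\Ver_p$. For $p$ large in terms of $\ell$, we classify the simple Lie algebras that occur as subquotients of $\gl(X)$. Each is either classical or comes from a simple Lie superalgebra on Kac's list. Behind this is a structure theorem for irreducible Lie subalgebras of $\gl(X)$, valid for all $p\ge5$, which we derive from an uncertainty principle for $6j$-symbols modulo $p$. The results apply to Frobenius exact tensor categories generated by an object with finite symmetric and exterior algebras.
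\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Over an algebraically closed field $\bk$ of characteristic $p$, Frobenius exact symmetric tensor categories of moderate growth are representation categories of group schemes in the Verlinde category $\Ver_p$, by \cite{CEO1, Os}. Lie algebras in $\Ver_p$ thus take over the role played by Lie superalgebras in characteristic zero, and one would like a counterpart of Kac's classification \cite{Kac} of the simple ones. General structure theory is developed in \cite{ACEOPS}, small examples are studied in \cite{Ne}, and the linearly reductive case is the subject of \cite[\S 4]{CEO2} and \cite{EH}.

Our starting point is the work of Coulembier, Etingof and Newton \cite{CEN}. For an object $X$, let $\mathbf N(X)$ be the sum of the top degrees of its symmetric and exterior algebras; when finite, this is a multiple $\ell p$ of $p$. They determine the tensor categories generated by $X$ when $\ell=1$, by listing the Lie subalgebras of $\mathfrak{sl}(L)$ for $L$ a simple object of $\Ver_p$. Their proof evaluates individual $6j$-symbols and uses that $\mathfrak{sl}(L)$ is multiplicity free. For general $\ell$ one needs to understand Lie subalgebras of $\gl(X)$ with $X\in\Ver_p$ of length $\ell$. We determine their simple constituents for every $\ell$ and all but finitely many $p$.

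There are two evident sources of simple Lie algebras in $\Ver_p$. Firstly, an object $Y$ gives the Lie algebra $\gl(Y)$ and the queer Lie algebra $\mathfrak q(Y)$. A non-degenerate symmetric or skew form on $Y$, with values in $\unit$ or in the odd line $\bar\unit$, gives $\mathfrak o(Y)$, $\mathfrak{sp}(Y)$ or the periplectic algebra $\mathfrak{pe}(Y)$. A simple Lie algebra is \emph{classical} if it is the derived algebra of one of these five, modulo scalars. Secondly, a Lie superalgebra on which $\SL_2$ acts with small weights has an image under the semisimplification functor $\Tilt\SL_2\boxtimes\sVec\to\Ver_p$.

\begin{thm}\label{ThmSimple}
For each $\ell\ge1$ there are integers $N(\ell)$ and $p(\ell)$ with the following property. Let $p>p(\ell)$, let $X\in\Ver_p$ have length at most $\ell$, and let $\fs$ be a simple quotient of a Lie subalgebra of $\gl(X)$. Then at least one of the following holds:
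\begin{enumerate}
\item $\fs$ is classical, for an object $Y$ of length at most $\ell$;
\item $\fs$ is the image of a simple Lie superalgebra from Kac's list, taken over $\bk$, on which $\SL_2$ acts by automorphisms with weights at most $N(\ell)$.
\end{enumerate}
If $\fs$ itself has length at most $\ell$, then $(2)$ holds.
\end{thm}

No invariant form, grading or complete reducibility is assumed. For $\ell=1$, the subalgebras in \cite[\S4.2]{CEN} of types $\mathfrak{sl}$, $\mathfrak o$ and $\mathfrak{sp}$ fall under (1), and those coming from $\mathfrak{sl}_2$, $G_2$ and $\mathfrak{osp}(1|2)$ fall under (2). The remaining one exists only for $p=23$.

Theorem~\ref{ThmSimple} follows from a result that holds for all $p\ge5$, in the spirit of the theorem of Larsen and Pink on finite linear groups \cite{LP}. Let $L_0,\dots,L_{p-2}$ be the simple objects of $\Ver_p$, and call $\|i\|=\min(i,p-2-i)$ the \emph{size} of $L_i$. Write $U_{>s}$ for the sum of the simple subobjects of $U$ of size greater than $s$.

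\begin{thm}\label{ThmIrr}
There is a function $N(\ell)$ of polynomial growth with the following property. Let $p\ge5$, let $X\in\Ver_p$ have length at most $\ell$, and let $\fg\subseteq\gl(X)$ be a Lie subalgebra over which $X$ is simple. Then either $\fg_{>N(\ell)}=0$, or $\fg_{>N(\ell)}$ lies in an ideal of $\fg$ of the form $[S,S]$, where $S$ is the skew part of an associative algebra with involution $\cB\subseteq\End(X\oplus X^*)$.
\end{thm}

The idea of the proof is the following. An invariant form on a product of four simple objects can be expanded in three channels, which are related by $6j$-symbols. We show that if the space of such forms is large, then a form cannot be sparse in two channels, and traces of products taken in different cyclic orders cannot cancel. A Lie subalgebra of $\gl(X)$ with large summands is therefore almost closed under $xyz+zyx$. Arguments of the kind introduced by Herstein \cite{He} then recover it from its associative envelope. The only property of $6j$-symbols that we need is their classical three-term recurrence. Our bounds are far from optimal, and we do not classify the simple Lie algebras in $\Ver_p$ for a fixed $p$.

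Section~\ref{SecPrelim} fixes notation and recalls the simple associative algebras in $\Ver_p$. The uncertainty principle is proved in Section~\ref{SecUnc} and applied to Lie algebras in Section~\ref{SecLarge}. Section~\ref{SecProofs} completes the proofs of the two theorems, and Section~\ref{SecCat} returns to tensor categories with $\mathbf N(X)=\ell p$.

\section{Preliminaries}\label{SecPrelim}

Throughout, $p\ge5$. Algebras, modules and ideals are taken in $\Ver_p$ and have finite length. Simple Lie algebras are non-abelian.

\subsection{The Verlinde category}

\subsubsection{}\label{SecLabels} We have $L_0=\unit$, $L_{p-2}=\bar\unit$ and $L_i\otimes L_j\cong\bigoplus_{k\in I(i,j)}L_k$, where
\[I(i,j)=\{|i-j|,\ |i-j|+2,\ \dots,\ \min(i+j,\,2p-4-i-j)\}.\]
This set has $\min(\|i\|,\|j\|)+1$ members, and we refer to a difference of $2$ as one \emph{step}. The triple $(i,j,k)$ is \emph{admissible} if $k\in I(i,j)$, that is, if
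\begin{equation}\label{EqSlack}
\tfrac{i+j-k}2,\qquad\tfrac{i-j+k}2,\qquad\tfrac{-i+j+k}2,\qquad p-2-\tfrac{i+j+k}2
\end{equation}
are non-negative integers. In that case $\|i\|,\|j\|,\|k\|$ satisfy the triangle inequalities. The triple is \emph{$d$-fat} if the four integers \eqref{EqSlack} are at least $d$, or equivalently if $k\pm2d\in I(i,j)$. All sizes in a $d$-fat triple are at least $2d$. For fixed $i,j$, at most $2d$ admissible triples fail to be $d$-fat.

\subsubsection{} An \emph{element} of an object $U$ with \emph{label} $i$ is a morphism $L_i\to U$; its size is $\|i\|$. A multilinear expression in elements is a morphism out of the tensor product of their sources, with variables permuted by the braiding. Thus a product of elements with labels $i,j$ has \emph{components} $(AB)_k$ for $k\in I(i,j)$, which are again elements.

The algebra $\End(X)=X\otimes X^*$ has underlying Lie algebra $\gl(X)$. It carries the non-degenerate form $\langle A,B\rangle=\tr(AB)$, and we set $\{A,B\}=AB+BA$. We let $\gl(X)$ act on $X\oplus X^*$. It then consists of skew elements for the involution $*$ of $\End(X\oplus X^*)$ defined by the canonical symmetric form.

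\subsection{Associative algebras}
Let $\Cl=\unit\oplus\bar\unit$ be the Clifford algebra on one odd generator, so that $\mathfrak q(Y)$ is the Lie algebra underlying $\End(Y)\otimes\Cl$. The following facts are known; for (2) compare \cite{EO}.

\begin{lemma}\label{LemAlg}
\begin{enumerate}
\item An algebra without non-zero nilpotent ideals is a product of simple algebras, and its modules are semisimple. In particular, the annihilator of a simple module over any algebra is a maximal ideal.
\item A simple algebra has the form $\End(Y)$ or $\End(Y)\otimes\Cl$. Its centre is $\unit$, and every non-zero module is at least as long as $Y$.
\item If an algebra with involution has no non-trivial $*$-stable ideals, then its skew part is $\gl(Y)$, $\mathfrak q(Y)$, $\mathfrak o(Y)$, $\mathfrak{sp}(Y)$ or $\mathfrak{pe}(Y)$, with $Y$ as in $(2)$ for a simple factor.
\end{enumerate}
\end{lemma}

\begin{proof}
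Part (1) is the main theorem of \cite{CST}, applied to $\Ver_p$.

For (2), consider the graph of $L_1\otimes-$ on simple modules. It is connected of norm $2\cos(\pi/p)$, so it is a path with $p-1$ vertices or a path with $(p-1)/2$ vertices and a loop at one end. The internal endomorphism algebra of a loopless end vertex is $\unit$ or $\Cl$ respectively. Our algebra is Morita equivalent to it, and hence has the stated form. Every module has the form $Y\otimes Z$.

In (3), the algebra is either simple or $\cA\times\cA^{\rm op}$ with $\cA$ simple, and the latter case gives $\gl$ and $\mathfrak q$. An involution of $\End(Y)$ identifies the module $Y^*$ with $Y\otimes Z$ for an invertible $Z$, uniquely up to a scalar. So it comes from a symmetric or skew form. In $\End(Y)\otimes\Cl$ we may assume that $Y$ has only even labels. An involution would then preserve $\End(Y)$ and its centraliser $\Cl$, but $\Cl$ has no involution.
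\end{proof}

\section{An uncertainty principle}\label{SecUnc}

\subsection{Forms in four variables}

\subsubsection{} Consider forms $L_i\otimes L_j\otimes L_l\otimes L_m\to\unit$, and call the dimension of the space of these the \emph{width} of $(i,j,l,m)$. Decomposing $L_i\otimes L_j$ splits this space into lines indexed by $I(i,j)\cap I(l,m)$. The \emph{support} of a form in the \emph{channel} $(12|34)$ is the set of indices of its non-zero components. The channels $(14|23)$ and $(13|24)$ are defined likewise. A form is \emph{$d$-sparse} in a channel if its support there has at most $d$ members.

\begin{lemma}\label{LemWidth}
Let $k\in I(i,j)\cap I(l,m)$. The width of $(i,j,l,m)$ exceeds $d$ in each of these cases:
\begin{enumerate}
\item $(i,j,k)$ is $d$-fat and $\|l\|,\|m\|\ge d$;
\item each of $\|i\|,\|j\|,\|l\|,\|m\|$ is at least $d+\|k\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
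In (1), any $d+1$ consecutive members of $I(l,m)$ that include $k$ lie in $I(i,j)$. In (2), both sets extend at least $d$ steps above $k$ if $k=\|k\|$, and at least $d$ steps below $k$ otherwise.
\end{proof}

\subsubsection{}\label{SecRec} We recall the recurrence for $6j$-symbols \cite{SG} in a convenient normalisation. First work in characteristic zero, with simple $\mathfrak{sl}_2$-modules $V_i$ and raising operator $e$. Let $\sum_\mu x_\mu x^\mu$ be the Casimir element that acts on $V_k$ by $c_k=k(k+2)/4$. Choose highest weight vectors $v_k^{ij}\in V_i\otimes V_j$ with $v_{k+2}^{ij}=(e\otimes1)v_k^{ij}$. A morphism $\varphi:V_i\otimes V_j\to V_a\otimes V_c$ is then given by a sequence of scalars, $\varphi(v_k^{ij})=\varphi(k)v_k^{ac}$, which we extend by zero. Composition multiplies sequences. Since $e\otimes1=-1\otimes e$ on highest weight vectors, the sequence of the flip $V_i\otimes V_j\to V_j\otimes V_i$ is multiplied by $-1$ at each step.

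The operator $T\varphi=\sum_\mu(x_\mu\otimes1)\varphi(x^\mu\otimes1)$ is diagonal in the channel that joins $i$ with $a$. In terms of sequences,
\begin{equation}\label{EqRec}
(T\varphi)(k)=\frac{r_{ac}(k+2)}{k+1}\varphi(k+2)+\frac{(c_k+c_i-c_j)(c_k+c_a-c_c)}{4c_k}\varphi(k)+\frac{r_{ij}(k)}{k+1}\varphi(k-2),
\end{equation}
where the last two terms are omitted if $k=0$, and
\[r_{ij}(k)=\frac{(k^2-(i-j)^2)((i+j+2)^2-k^2)}{32k}.\]
Indeed, $x\otimes1$ maps $V_k$ into $V_{k+2}\oplus V_k\oplus V_{k-2}$. The first component does not depend on $i,j$, by our normalisation, and the second is $(c_k+c_i-c_j)/2c_k$ times $x$. This gives the middle coefficient, and shows that the outer ones $r_+(k)$ and $r_-(k)$ depend only on $(a,c)$ and on $(i,j)$ respectively. For $(a,c)=(i,j)$ the three coefficients add up to $c_i$, and taking traces gives $(k+1)r_+(k)=(k+3)r_-(k+2)$. These relations determine $r_\pm$ inductively.

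If $k$ and $k-2$ lie in $I(i,j)$, then $r_{ij}(k)$ is a $p$-adic unit. For admissible triples, $V_k$ is a direct summand of $V_i\otimes V_j$ over $\mZ_{(p)}$, and these summands reduce to the decomposition of $L_i\otimes L_j$. Consequently the normalisation and formula \eqref{EqRec} pass to morphisms $L_i\otimes L_j\to L_a\otimes L_c$, with $k\in I(i,j)\cap I(a,c)$. There $T$ is tridiagonal, and all entries adjacent to the diagonal are non-zero.

We view a form in four variables as a morphism $L_i\otimes L_j\to L_m\otimes L_l$. Its sequence is its expansion in the channel $(12|34)$, and $T$ is diagonal in the channel $(14|23)$.

\begin{lemma}\label{LemTwo}
If a non-zero form is $d'$-sparse in one channel and $d$-sparse in another, then the width is at most $2dd'$.
\end{lemma}

\begin{proof}
We may take the channels to be $(12|34)$ and $(14|23)$. Then $P(T)\varphi=0$ for a monic polynomial $P$ of degree $d$. Suppose $\varphi(k)\ne0$ and $\varphi$ vanishes on the next $2d$ steps. If $k+2d$ were in range, then $(P(T)\varphi)(k+2d)$ would be a non-zero multiple of $\varphi(k)$. The same applies downwards. So consecutive points of the support are at most $2d$ steps apart, and the extreme ones are fewer than $d$ steps from the ends of the range.
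\end{proof}

\subsection{Sequences of two types}

\subsubsection{} Let $\varepsilon=\pm1$. A sequence $f:\mZ\to\bk$ has \emph{type} $\varepsilon$ and \emph{complexity} at most $c$ if $f(n)=\lambda u(n)$ for a constant row vector $\lambda$ and a map $u:\mZ\to\bk^M$ such that
\[q(n)u(n+1)=U(n)u(n)\]
for all but $c$ integers $n$. Here $M\le c$, the polynomial $q$ is monic of degree $\delta\le c$, and $U$ is a matrix of polynomials of degree at most $\delta$ whose coefficient of $x^\delta$ is $\varepsilon$ times a unipotent matrix.

Direct sums and tensor products of such systems show that sums preserve each type and that products multiply types, with polynomial control of the complexity. The sequence $(-1)^n$ has type $-1$.

\begin{lemma}\label{LemTypes}
Let $f_+$ and $f_-$ have types $+1$ and $-1$ and complexity at most $c$, and suppose that they agree at all but $c$ integers. Then the number of $0\le n<p$ with $f_+(n)\neq0$ is bounded by a polynomial in $c$, independent of $p$.
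\end{lemma}

\begin{proof}
Combine the two systems into one, with $u=(u_+,u_-)$, $q=q_+q_-$ and $U=\mathrm{diag}(q_-U_+,q_+U_-)$. It has $M,\delta\le2c$. Put $\xi_0=(\lambda_+,-\lambda_-)$ and $\xi_{t+1}(x)=\xi_t(x+1)U(x)$, so that $\deg\xi_t\le t\delta$. For all but $3cM$ integers $n$, and all $t<M$, we have
\begin{equation}\label{EqXi}
\xi_t(n)u(n)=q(n)\cdots q(n+t-1)\,(f_+-f_-)(n+t)=0.
\end{equation}
The $\bk(x)$-span $W$ of all the $\xi_t$ is stable under $\sigma:\xi(x)\mapsto\xi(x+1)U(x)/q(x)$. It has a basis $\xi_0,\dots,\xi_{d-1}$ with $d\le M$.

We claim that $W$ is stable under the projection $\pi$ onto the first block. Let $\cO\subset\bk(x)$ be the local ring at infinity and $\Lambda=W\cap\cO^M$. On each $x^{-r}\cO^M/x^{-r-1}\cO^M$, the $\bk$-linear map $\sigma$ acts by the coefficient of $x^\delta$ in $U$. Hence on $\cO^M/x^{-r}\cO^M$ the map $\pi$ is the projection onto the generalised $1$-eigenspace of $\sigma$, which is a polynomial in $\sigma$. So $\pi\Lambda\subseteq\bigcap_r(\Lambda+x^{-r}\cO^M)=\Lambda$, as claimed.

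Thus $(\lambda_+,0)\in W$. By Cramer's rule there is a non-zero polynomial $\Delta$ of degree at most $\delta M^2$ such that $\Delta\cdot(\lambda_+,0)$ is a $\bk[x]$-combination of $\xi_0,\dots,\xi_{d-1}$. Then $\Delta(n)f_+(n)=0$ whenever \eqref{EqXi} holds.
\end{proof}

\subsection{The principle}
Fix $\ell$ from now on. For elements $A,B,C,D$ of $\End(X)$, with $X$ of length at most $2\ell$, a \emph{box of order} $ABCD$ is a linear combination of the forms $\tr(ABCD)$ and $\tr(DCBA)$.

\begin{prop}\label{PropUnc}
There is an increasing function $w(d)>d$, independent of $p$ and bounded by a polynomial in $d$ and $\ell$, such that the following hold for quadruples of width at least $w(d)$.
\begin{enumerate}
\item If three forms add up to zero and are $d$-sparse in the three respective channels, then all three vanish.
\item Let $\beta,\beta',\beta''$ be boxes of orders $ABCD$, $BACD$ and $ACBD$. If $\beta-\beta'$ is $d$-sparse in the channel $(AB|CD)$ and $\beta-\beta''$ is $d$-sparse in the channel $(AD|BC)$, then $\beta=0$.
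\end{enumerate}
\end{prop}

\begin{proof}
Here `bounded' means bounded by a polynomial in $d$ and $\ell$. We index sequences by $n=\lfloor k/2\rfloor$. As rational functions of $k$, the three coefficients in \eqref{EqRec} have leading terms $-k^2/32$, $k^2/16$ and $-k^2/32$. So the transfer matrix of the equation $T\varphi=\lambda\varphi$ takes the unipotent value $\left(\begin{smallmatrix}2&-1\\1&0\end{smallmatrix}\right)$ at infinity. After extension by zero, the recurrence fails only at or next to the ends of the range. Hence every eigenvector of $T$ has type $+1$, with complexity at most an absolute constant.

(1) The form that is sparse in $(14|23)$ is a sum of at most $d$ eigenvectors, so it has type $+1$ and bounded complexity. The form that is sparse in $(13|24)$ is such a sum composed with a flip, so it has type $-1$. By Lemma~\ref{LemTypes}, the former has bounded support in $(12|34)$. By Lemma~\ref{LemTwo} it vanishes once the width is large enough. The others vanish by symmetry.

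(2) Decompose $X$ into simple objects and write $\tr(ABCD)$ as the sum of the terms $\tr(A_{ab}B_{bc}C_{cb'}D_{b'a})$, of which there are at most $(2\ell)^4$. Each is a composite
\[L_i\otimes L_j\to L_a\otimes L_c\to L_m\otimes L_l\]
of two eigenvectors of $T$, supported at $b$ and at $b'$ in the channel that diagonalises $T$. So $\tr(ABCD)$ has type $+1$ and bounded complexity. The same holds for $\tr(DCBA)=\tr(BADC)$, which involves two flips. The terms $\tr(BACD)$ and $\tr(ABDC)$ of $\beta'$ involve one flip each, so $\beta'$ has type $-1$. By Lemma~\ref{LemTypes}, $\beta$ has bounded support in $(AB|CD)$. Symmetrically it has bounded support in $(AD|BC)$, and Lemma~\ref{LemTwo} applies.
\end{proof}

\subsubsection{} We fix the following constants, all of polynomial growth in $\ell$:
\[w_1=w(0),\quad w_2=w(2w_1),\quad w_3=w(2w_1+2w_2),\quad N=10\,w(4w_3)+5\,w(\ell).\]

\section{Lie algebras generated by large summands}\label{SecLarge}

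Call a Lie algebra $\fh$ \emph{large} if it is generated by $\fh_{>N}$. Quotients of large Lie algebras are large, and $\fh U=\fh_{>N}U$ for every module $U$. In this section $X$ has length at most $\ell$.

\subsection{Nilpotency}

\begin{lemma}\label{LemKill}
Let $X$ be a simple module over a Lie algebra $\fg$. If $\fg_{>s}$ annihilates a non-zero subobject $X_0$, then $\fg_{>\ell s}$ annihilates $X$.
\end{lemma}

\begin{proof}
Put $X_n=X_{n-1}+\fg X_{n-1}$, so that $X_{\ell-1}=X$. Since $X_n/X_{n-1}$ is a quotient of $\Sym^n(\fg/\fg_{>s})\otimes X_0$, elements $x\in\fg$ of size at most $s$ suffice to pass from $X_{n-1}$ to $X_n$. The identity $yxv=xyv+[y,x]v$ now shows inductively that $\fg_{>(n+1)s}$ annihilates $X_n$.
\end{proof}

\begin{lemma}\label{LemPath}
Let $\fg$ be a Lie algebra in which every bracket of two elements has at most $d$ non-zero components. Then $\ad\,\fg_{>5w(d)}$ generates a nilpotent associative algebra.
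\end{lemma}

\begin{proof}
Put $w=w(d)$. For an element $A$, let $A_{ab}$ be the part of $\ad A$ that maps the $L_b$-isotypic summand of $\fg$ to the $L_a$-isotypic summand. The three terms of the Jacobi identity, paired with an element of $\fg^*$, are $d$-sparse in the three channels. So if $A,B$ have labels $i,j$ and $(a,i,j,c)$ has width at least $w$, then $A_{ab}B_{bc}=0$ for all $b$, by Proposition~\ref{PropUnc}(1).

Suppose that the lemma fails. Then there are arbitrarily long non-zero products of such parts. As there are finitely many labels, we obtain a closed path with the following properties. Its edges are admissible triples $(a,i,b)$ with $\|i\|>5w$, joining the vertices $a$ and $b$. For consecutive edges $(a,i,b)$ and $(b,j,c)$, the set $I(a,i)\cap I(c,j)$ has fewer than $w$ members.

If a vertex had size at most $2w$, then its neighbours would have size greater than $3w$, contradicting Lemma~\ref{LemWidth}(2). So all vertices have size greater than $2w$. It follows that $b$ is fewer than $w$ steps from the top of one of $I(a,i)$ and $I(c,j)$, and fewer than $w$ steps from the bottom of the other. Give $b$ the sign $+$ on the former edge and the sign $-$ on the latter.

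For an edge $(a,i,b)$, the integers \eqref{EqSlack} are
\[\alpha=\tfrac{i+a-b}2,\qquad\beta=\tfrac{i+b-a}2,\qquad\gamma=\tfrac{a+b-i}2,\qquad\delta=p-2-\tfrac{a+b+i}2.\]
Any two add up to more than $2w$, so exactly one is less than $w$. According as this is $\alpha$, $\beta$, $\gamma$ or $\delta$, the signs of $(a,b)$ are $(-,+)$, $(+,-)$, $(-,-)$ or $(+,+)$. The correspondingly signed sum of $a-\frac{p-2}2$ and $b-\frac{p-2}2$ equals
\[i-2\alpha,\qquad i-2\beta,\qquad p-2-i-2\gamma\qquad\text{or}\qquad p-2-i-2\delta,\]
and is therefore positive. But these sums add up to zero around the path, since each vertex occurs once with each sign.
\end{proof}

The next lemma is a substitute for Lie's theorem.

\begin{lemma}\label{LemLie}
Let $\fh\subseteq\gl(X)$ be large, with $X$ a simple $\fh$-module. Then every solvable ideal of $\fh$ lies in the scalars $\unit\subseteq\gl(X)$. In particular, if $\fh$ is solvable then $\fh=0$.
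\end{lemma}

\begin{proof}
Otherwise there is an ideal $\fa\not\subseteq\unit$ with $[\fa,\fa]\subseteq\unit$. We first show that its centre $\fb$ contains $\fa_{>N/2}$. Suppose $[A,B]\ne0$ for elements of $\fa$ with label $i$, where $\|i\|>N/2$. Then $X$ has a summand $L_a$ with $\|a\|>N/4$. The entries $(AB)_{aa}$, $(BA)_{aa}$ and $[A,B]_{aa}\neq0$ are $\ell$-sparse in the three channels of $(i,i,a,a)$. The width exceeds $w(\ell)$, which contradicts Proposition~\ref{PropUnc}(1).

If $\fb\subseteq\unit$, then $\fa_{>N/2}=0$, so $\fh_{>N}$ centralises $\fa$. Thus $\fa$ is central in the simple algebra generated by $\fh$, contrary to Lemma~\ref{LemAlg}. So $\fb$ is an abelian ideal not contained in $\unit$.

By Lemma~\ref{LemAlg}, $\fb$ has a non-zero eigenspace $X_0\subsetneq X$, for some character $\chi:\fb\to\unit$. As $X_0$ is not $\fh$-stable, $\chi([\fh,\fb])\ne0$. So there are elements $A$ of $\fh$ and $B$ of $\fb$, with the same label $i$ of size greater than $N$, for which $\chi([B,A])$ is a non-degenerate pairing on $L_i$. Now $B$ annihilates $X_0$. Writing $A',B'$ for second copies of $A,B$, we find for $v$ in $X_0$ that
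\[BB'AA'v=\bigl(\chi([B,A])\chi([B',A'])+\chi([B,A'])\chi([B',A])\bigr)v.\]
This pairing is non-degenerate on $\Sym^2L_i$, so $\Sym^2L_i\otimes X_0$ embeds in $X$. But $\Sym^2L_i$ consists of every second summand of $L_i\otimes L_i$, so its length is at least $\|i\|/2>\ell$.
\end{proof}

\subsection{Triple products}

\subsubsection{}\label{SecAmple} Let $\fh\subseteq\gl(X)$ be large, and let $\fh^\infty$ be the last term of its lower central series. Call an $\fh$-module $U$ \emph{ample} if $U=\fh U+U_{>N/2}$. In an ample module, an element of size $s\le N/2$ is a sum of components $(yu)_k$, where $y$ in $\fh$ has size greater than $N$ and $u$ in $U$ has size greater than $N-s$. The adjoint module and all perfect ideals of $\fh$ are ample. So is the submodule $\fh U+U_{>N/2}$ of an arbitrary module $U$.

\begin{prop}\label{PropTriple}
Let $M,M'\subseteq\End(X\oplus X^*)$ be ample $\fh$-submodules with $\langle M,M'\rangle=0$. Then the $\fh$-invariant form
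\[\Phi(A,B,C,D)=\langle\{\{A,B\},C\},D\rangle\]
on $\fh\otimes\fh\otimes M\otimes M'$ vanishes on $\fh^\infty\otimes\fh\otimes M\otimes M'$.
\end{prop}

\begin{proof}
Write $\beta_\pm(A,B,C,D)=\tr(ABCD)\pm\tr(DCBA)$.

\emph{Step 1: $\Phi$ vanishes on quadruples of width at least $w_1$.} We have
\begin{align*}
0&=\langle[[A,B],C],D\rangle=\beta_+(A,B,C,D)-\beta_+(B,A,C,D),\\
0&=\langle[A,[B,C]],D\rangle=\beta_+(A,B,C,D)-\beta_+(A,C,B,D).
\end{align*}
Hence $\Phi=2\beta_+(A,B,C,D)$, which vanishes by Proposition~\ref{PropUnc}(2). This step does not use ampleness.

\emph{Step 2: if $h=\{A,B\}_k$ is a component for a $(w_1+w_2)$-fat triple, then $\langle\{h,M\},M'\rangle=0$.} By Step~1 and Lemma~\ref{LemWidth}(1), we have $\langle\{h,C\},D\rangle=0$ when $C$ and $D$ have size at least $w_1$. The same argument for the pair $(\fh,\fh^\perp)$ shows that if $y$ in $\fh$ has size at least $w_1$, then the components of $\{h,y\}$ of size at least $w_1$ lie in $\fh$.

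By the symmetry between $C$ and $D$, it remains to treat $C$ of size less than $w_1$. We may assume that $C=[y,C']_l$ as in \ref{SecAmple}, and that the labels of $h,C,D$ form an admissible triple. Then $(h,y,C',D)$ has width at least $w_2$, by Lemma~\ref{LemWidth}(2). Put
\[\beta_1=\beta_-(h,y,C',D),\qquad\beta_2=\beta_-(h,C',y,D),\qquad\beta_3=\beta_-(y,h,C',D)=-\beta_-(C',h,y,D).\]
Expanding gives
\[\beta_1-\beta_2=\langle\{h,[y,C']\},D\rangle,\quad\beta_1+\beta_3=\langle[\{h,y\},C'],D\rangle,\quad\beta_2-\beta_3=\langle\{h,C'\},[y,D]\rangle.\]
By the previous paragraph, these forms are supported on labels of size less than $w_1$ in the channels $(hD|yC')$, $(hy|C'D)$ and $(hC'|yD)$ respectively. So they are $2w_1$-sparse there. Proposition~\ref{PropUnc}(2) gives $\beta_1=\beta_2=0$, and hence $\langle\{h,C\},D\rangle=0$.

\emph{Step 3: $\Phi$ vanishes on $\fh^\infty\otimes\fh\otimes V'$, where $V=M\otimes M'$ and $V'=\fh V+V_{>w_3}$.} By Step~2, the trilinear form $\Phi$ on $\fh\otimes\fh\otimes V$ vanishes on $(w_1+w_2)$-fat triples. So the three terms of
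\begin{equation}\label{EqInv}
\Phi([y,A],B,v)+\Phi(A,[y,B],v)+\Phi(A,B,yv)=0
\end{equation}
are $2(w_1+w_2)$-sparse in the three channels. By Proposition~\ref{PropUnc}(1), each term vanishes whenever $(y,A,B,v)$ has width at least $w_3$.

Let $A$ be a component of a bracket $[A_1,A_2]$ in $\fh$ for a $2w_3$-fat triple. We claim that $\Phi(A,B,v)=0$ for all $B$ in $\fh$ and $v$ in $V'$. We may assume that the labels of $A,B,v$ are admissible. If $B$ and $v$ have size greater than $w_3$, apply \eqref{EqInv} to $(A_1,A_2,B,v)$, using Lemma~\ref{LemWidth}(1). If $B$ has size at most $w_3$, then $v$ has size at least $3w_3$. We may then take $B=[y,B']_j$ as in \ref{SecAmple} and apply \eqref{EqInv} to $(y,A,B',v)$, using Lemma~\ref{LemWidth}(2). If $v$ has size at most $w_3$, then it lies in $\fh V$ and the same argument applies.

Thus the ideal $\fa=\{A\mid\Phi(A,\fh,V')=0\}$ of $\fh$ contains all $2w_3$-fat components of brackets. Brackets in $\fh/\fa$ therefore have at most $4w_3$ non-zero components. As $\fh/\fa$ is large, it is nilpotent by Lemma~\ref{LemPath}. So $\fh^\infty\subseteq\fa$.

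\emph{Step 4.} Restrict $\Phi$ to $\fh^\infty\otimes\fh\otimes V$. By Step~3, it is invariant under the action of $\fh$ on the last two variables alone, and hence also on the first two alone. Moreover, its support in $(AB|CD)$ consists of labels of size at most $w_3$.

If $B$ has size at most $3w_3$, then we may take $B=[y,B']_j$ and use $\Phi(A,[y,B'],C,D)=-\Phi([y,A],B',C,D)$. The same applies to $D$. So it suffices to treat $B$ and $D$ of size greater than $3w_3$. A non-zero component in $(AB|CD)$ then forces $A$ and $C$ to have size greater than $2w_3$. The width exceeds $w_1$ by Lemma~\ref{LemWidth}(2), and Step~1 applies.
\end{proof}

\subsection{The associative envelope}

The identities used in the next proof are standard in Herstein's theory \cite{He}.

\begin{lemma}\label{LemEnv}
Let $\fk$ be a perfect Lie algebra of skew elements in an algebra with involution. Put $H=\{\fk,\fk\}$ and $S=\fk+\{H,\fk\}$, and suppose that $[\fk,S]\subseteq\fk$. Then the non-unital associative algebra generated by $\fk$ has skew part $S$ and symmetric part $H$, and $\fk=[S,S]$.
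\end{lemma}

\begin{proof}
Let $\theta(x_1,x_2,x_3,x_4)$ be the class of $\{\{\{x_1,x_2\},x_3\},x_4\}$ modulo $H$, for $x_t$ in $\fk$. The identity
\begin{equation}\label{EqJordan}
\{\{a,x\},y\}-\{\{a,y\},x\}=[a,[x,y]]
\end{equation}
shows that $\theta$ is symmetric in its four variables. Let $\rho_t$ be the action of $\fk$ on the $t$-th variable. Since $[\fk,S]\subseteq\fk$, we have $\theta\circ(\rho_1+\rho_2+\rho_3)=0$. By symmetry this holds for any three indices, and so $\theta\circ\rho_t=0$ because $p\neq3$. As $\fk$ is perfect, $\theta=0$. Thus $\{S,\fk\}\subseteq H$. Now $S+H$ is stable under commutators and anticommutators with $\fk$, so it is the algebra generated by $\fk$.

Finally we use $[a,\{b,c\}]=[\{a,b\},c]+[\{a,c\},b]$. With $a$ in $H$ and $b,c$ in $\fk$, this gives $[H,H]\subseteq\fk$. With $a,b,c$ in $S,H,\fk$ respectively, it then gives $[S,S]\subseteq\fk$.
\end{proof}

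\begin{prop}\label{PropIdeal}
Let $\fh\subseteq\gl(X)$ be large, and let $\fk$ be a non-zero perfect ideal of $\fh$. Suppose that $X$ is simple over some Lie subalgebra $\fg\subseteq\gl(X)$ that normalises $\fk$. Then $\fh=\fk=[S,S]$, where $S$ is the skew part of the algebra $\cB$ generated by $\fh$ in $\End(X\oplus X^*)$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{PropTriple} with $M=\fk$ and $M'=[\fh,\fk^\perp]+(\fk^\perp)_{>N/2}$. The object $\fk^+=(M')^\perp$ contains $\fk$, and satisfies $[\fh,\fk^+]\subseteq\fk$ and $(\fk^+)_{>N/2}\subseteq\fk$. As $\fk\subseteq\fh^\infty$, we obtain $\{\{\fk,\fh\},\fk\}\subseteq\fk^+$. By \eqref{EqJordan}, this gives
\begin{equation}\label{EqPlus}
\{H,\fh\}\subseteq\fk^+,\qquad\text{where }H=\{\fk,\fk\}.
\end{equation}
So Lemma~\ref{LemEnv} applies: $\fk$ generates the non-unital algebra $\cB'=S\oplus H$, and $\fk=[S,S]$.

We claim that $\cB'$ equals $\cB''=\unit+\cB'$. The $\fk$-invariants form a proper $\fg$-submodule of $X$, so they vanish. Hence a simple $\fk$-submodule $X_0\subseteq X$ is non-trivial. Its annihilator $P\subset\cB''$ is a maximal ideal, so $P+\cB'=\cB''$ and $P^*+\cB'=\cB''$. The layers of the filtration $X_n=X_{n-1}+\fg X_{n-1}$ are quotients of $\fg^{\otimes n}\otimes X_0$, with $\fk$ acting on the last factor only. So $P^\ell$ annihilates $X$, and $(P^*)^\ell$ annihilates $X^*$. The product of these ideals is zero and is comaximal with $\cB'$, which proves the claim.

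The identity is symmetric, so it lies in $H$. Now \eqref{EqPlus} gives $\fh\subseteq\fk^+$. Therefore $\fh_{>N}\subseteq\fk$, and $\fh=\fk$.
\end{proof}

\section{Irreducible and simple Lie algebras}\label{SecProofs}

We prove both theorems with $N(\ell)=2\ell N$.

\subsection{Proof of Theorem~\ref{ThmIrr}}
Let $\fh$ and $\fh'$ be the subalgebras generated by $\fg_{>N}$ and $\fg_{>2N}$. Both are large. If $\fh'$ is solvable, then it annihilates a simple $\fh'$-submodule of $X$ by Lemma~\ref{LemLie}. In that case $\fg_{>2\ell N}=0$ by Lemma~\ref{LemKill}.

Otherwise we use the standard filtration attached to a subalgebra:
\[\fg_{(0)}=\fh,\qquad\fg_{(n+1)}=\{x\in\fg_{(n)}\mid[\fg,x]\subseteq\fg_{(n)}\}.\]
It satisfies $[\fg_{(m)},\fg_{(n)}]\subseteq\fg_{(m+n)}$, and its intersection $\fg_{(\infty)}$ is an ideal of $\fg$. The bracket of $\fg_{>2N}$ with an element of size at most $N$ lies in $\fg_{>N}$, so $\fh'\subseteq\fg_{(1)}$. The last term of the derived series of $\fh'$ is non-zero and perfect, and hence lies in $\fg_{(\infty)}$. So the last term $\fk$ of the derived series of $\fg_{(\infty)}$ is a non-zero perfect ideal of $\fg$ contained in $\fh$. By Proposition~\ref{PropIdeal}, we have $\fh=\fk=[S,S]$.\qed

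\subsection{Lie algebras with small summands}

\begin{lemma}\label{LemSmall}
Let $p>4n+2$. The simple Lie algebras $\fs$ in $\Ver_p$ with $\fs_{>n}=0$ are exactly the images of the finite-dimensional simple Lie superalgebras over $\bk$ on which $\SL_2$ acts by automorphisms with weights at most $n$.
\end{lemma}

\begin{proof}
The functor $\Tilt\SL_2\boxtimes\sVec\to\Ver_p$ sends the even and odd simple modules of highest weight $k\le2n$ to the pairwise distinct objects $L_k$ and $L_{p-2-k}$. So it is fully faithful on modules with weights at most $2n$. By duality, it is bijective on multilinear maps in at most three arguments between modules with weights at most $n$. Hence Lie algebras with $\fs_{>n}=0$ correspond to Lie superalgebras $\tilde\fs$ with such an action, and ideals correspond to $\SL_2$-stable ideals.

It remains to see that $\tilde\fs$ is simple if $\fs$ is. Its solvable radical is stable, and hence zero. So its minimal ideals are non-abelian and finite in number. The connected group $\SL_2$ preserves each of them, and thus $\tilde\fs$ is itself a minimal ideal.
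\end{proof}

\subsubsection{}\label{SecKac} By \cite{Kac}, over an algebraically closed field of characteristic zero, a simple Lie superalgebra of dimension at most $D$ is isomorphic to one of finitely many superalgebras with integral structure constants, or to some $D(2,1;\alpha)$. Here we include the simple Lie algebras and the superalgebras of Cartan type. For fixed $D$ this is a first-order statement about the field. It therefore holds over all algebraically closed fields whose characteristic is large enough in terms of $D$.

\subsection{Proof of Theorem~\ref{ThmSimple}}
Let $\fg\subseteq\gl(X)$ map onto $\fs$. We will twice use the following observation. If finitely many ideals have nilpotent intersection, then one of them maps to zero in $\fs$, for otherwise their iterated bracket would map onto $\fs$. Applying it to the annihilators of the composition factors of $X$, we may assume that $X$ is a simple $\fg$-module.

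Suppose first that $\fs_{>N(\ell)}=0$. Each simple object occurs at most $\ell^2$ times in $\gl(X)$. For $p>4N(\ell)+2$, Lemma~\ref{LemSmall} shows that $\fs$ comes from a simple Lie superalgebra of dimension at most $2\ell^2(N(\ell)+1)^2$. By \ref{SecKac}, we can choose $p(\ell)$ so that (2) holds.

Now suppose that $\fs_{>N(\ell)}\neq0$. Then the large ideal $\fh=[S,S]$ from the proof of Theorem~\ref{ThmIrr} maps onto $\fs$. By Lemma~\ref{LemAlg}(1), the maximal $*$-stable ideals of $\cB$ have nilpotent intersection. So $\fs$ is a quotient of the image $\fc=[\bar S,\bar S]$ of $\fh$ in the quotient $\bar\cB$ by one of them, where $\bar S$ is the skew part of $\bar\cB$.

The Lie algebra $\fc$ embeds in a simple factor $\cA$ of $\bar\cB$ and generates it. The algebra $\cA$ acts on a composition factor of $X$ or $X^*$, which has length at most $\ell$. So $\bar S$ is one of the five Lie algebras in Lemma~\ref{LemAlg}(3), with $Y$ of length at most $\ell$. A solvable ideal of $\fc$ consists of scalars, by Lemma~\ref{LemLie}. Any other ideal contains a non-zero perfect ideal, and equals $\fc$ by Proposition~\ref{PropIdeal}. Thus $\fs$ is $\fc$ modulo scalars, and (1) holds.

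Finally, let $\fs$ have length at most $\ell$. Its brackets have at most $\ell$ non-zero components, so $\ad\,\fs_{>N}$ generates a nilpotent algebra by Lemma~\ref{LemPath}. Lemma~\ref{LemKill} for the adjoint module gives $\fs_{>\ell N}=0$, and we are in the first case.\qed

\section{Categories generated by an object with $\mathbf N(X)=\ell p$}\label{SecCat}

\subsection{The Lie algebra of a tensor category}
Let $\cC$ be a Frobenius exact symmetric tensor category of moderate growth, generated by an object $X$. By \cite{CEO1} there is a tensor functor $F:\cC\to\Ver_p$. By \cite[Theorem~4.2.1]{CEO3} we have $\cC\simeq\Rep(G,\phi)$, for a closed subgroup $G\subseteq\mathrm{GL}(FX)$ and a homomorphism $\phi$ from the fundamental group of $\Ver_p$ to $G$. Let $\fg$ be the Lie algebra of $G$.

\begin{theorem}
Suppose that $\mathbf N(X)=\ell p$ with $\ell\ge1$ and $p>p(\ell)$.
\begin{enumerate}
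\item Every non-abelian composition factor of $\fg$ is of one of the two kinds in Theorem~\ref{ThmSimple}.
\item If $\cC$ has no non-trivial proper tensor subcategory, then $G$ has height one and $\fg$ is the $p$-closure of $[\fg,\fg]$, which is a simple Lie algebra of one of these two kinds.
\end{enumerate}
\end{theorem}

\begin{proof}
The invariant $\mathbf N$ is additive on direct sums and preserved by $F$. It equals $p$ on the non-invertible simple objects of $\Ver_p$ and is infinite on the invertible ones. So $FX$ has length $\ell$, and (1) follows from Theorem~\ref{ThmSimple}.

In (2), $G$ has no non-trivial proper normal subgroup, by \cite[Theorem~4.3.1]{CEO3}. As $FX$ has non-invertible summands, $\phi$ embeds the perfect Lie algebra $L_2$ in $\fg$. So $G$ equals its Frobenius kernel, and $\fs=[\fg,\fg]$ is non-abelian. By the equivalence between group schemes and Harish-Chandra pairs \cite{Ve}, the $p$-closure of a non-zero ideal of $\fg$ defines a normal subgroup, and so equals $\fg$. Hence every non-zero ideal of $\fg$ contains $\fs$. Since $\fg$ is the $p$-closure of $\fs$, every ideal of $\fs$ is an ideal of $\fg$. So $\fs$ is simple, and Theorem~\ref{ThmSimple} applies.
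\end{proof}

\end{document}
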